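\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Fpbar}{\overline{\mathbb{F}}_p}
\newcommand{\X}{\mathcal{X}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Om}[1]{\overline{\Omega}_{#1}\mathsf{S}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGU}{PGU}
\DeclareMathOperator{\PSU}{PSU}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title[Minimal presentations of Sch\"utzenberger groups]
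{Minimal presentations of Sch\"utzenberger groups of minimal subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Almeida and Costa obtained a finite profinite presentation for the
Sch\"utzenberger group of every non-periodic primitive substitution. We
show how to compute a presentation of the same form with the least
possible number of generators. This gives a formula for the rank of the
group and of each of its open subgroups, and a decidable criterion for
freeness. The finite quotients of the group always generate the
pseudovariety of all finite groups, so it is relatively free only if it
is free. We also determine what happens beyond substitutions: the
Sch\"utzenberger groups of minimal subshifts are exactly the countably
based projective profinite groups, and those of linearly recurrent
subshifts are exactly the finitely generated ones.
\end{abstract}

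\maketitle

\section{Introduction}

Almeida \cite{A} attached to every minimal subshift $\X$ a profinite
group $G(\X)$, now called its Sch\"utzenberger group, which is a maximal
subgroup of a free profinite semigroup. This group is projective, by a
theorem of Rhodes and Steinberg \cite{RS}. It is an inverse limit of
profinite completions of fundamental groups of Rauzy graphs, and it is
free when $\X$ is dendric \cite{AC16}.

Most of the work on these groups concerns the group $G(\varphi)$ of the
subshift of a non-periodic primitive substitution $\varphi$. It rests on
the main theorem of Almeida and Costa \cite[Theorem~6.2]{AC}, which
provides a profinite presentation
\begin{equation}\label{eq:pres}
  \langle X\mid \psi^\omega(x)=x\ (x\in X)\rangle .
\end{equation}
Here $X$ is a set of return words and $\psi$ is the endomorphism of the
free group $F=F(X)$ induced by a power of~$\varphi$. The presentation
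allows one to decide whether a given finite group is a quotient
of~$G(\varphi)$, but it may have too many generators. For the
Prouhet-Thue-Morse substitution it has four, and a separate computation
in~\cite{AC} shows that the rank of the group is three.

Goulet-Ouellet \cite{G1} proved that \eqref{eq:pres} has the least
possible number of generators when the incidence matrix of $\psi$ is
nonsingular, and that the group is then free if and only if $\psi$ is an
automorphism. He also showed that injectivity of $\psi$ does not suffice
for minimality, and noted that no reliable method for finding minimal
presentations was known \cite[Example~3.9 and Remark~4.4]{G1}. His
description of the pronilpotent quotients of $G(\varphi)$ \cite{G2} gives
lower bounds for the rank and further obstructions to freeness. Upper
bounds for the rank, in the wider setting of S-adic subshifts, are due to
Almeida, Costa and Goulet-Ouellet~\cite{ACG1}.

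In this paper, we obtain minimal presentations for all non-periodic
primitive substitutions. Put $r=|X|$. Our main theorem
(Theorem~\ref{t:main}) states that the rank of $G(\varphi)$ is
\[
  d=\min\{\rk K:\psi^r(F)\le K\le F\},
\]
and that one can compute a presentation of the form \eqref{eq:pres} on
$d$ generators. Moreover, $d\ge2$ and every open subgroup of index $n$ has
rank $1+n(d-1)$. It follows that $G(\varphi)$ is free if and only if
$\psi^r(F)=\psi^{r+1}(F)$, so that freeness is decidable
(Theorem~\ref{t:free}). We also show that every finite group embeds in a
finite quotient of~$G(\varphi)$, and hence that $G(\varphi)$ is relatively
free only if it is free (Theorem~\ref{t:large}). This solves
\cite[Problem~8.1]{AC}. Relative freeness had been treated for two examples
in~\cite{AC} and for invertible substitutions in~\cite{G1}.

The difficulty is the lower bound for the rank, since nilpotent quotients
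do not detect it. We use Jaikin-Zapirain's theorem that compressed
subgroups of free groups are $L^2$-independent \cite{J}, L\"uck's
approximation theorem \cite{Lu}, and the residual finiteness of mapping
tori, due to Borisov and Sapir \cite{BS}. Together they show that the Fox
Jacobian of a suitable restriction of $\psi$ is almost invertible over
some finite quotient. What is needed is a finite module on which it is
exactly invertible, and remains so after every iteration of~$\psi$. We
first pass to a torsion-free virtually abelian quotient, over which ranks
are integers; combining approximation with integrality is familiar from
work on the Atiyah conjecture, such as~\cite{S}. We then choose a
character on which $\psi$ acts as the Frobenius map, following the idea
of the quasi-fixed points of~\cite{BS}.

It is natural to ask whether these results hold for a wider class of
minimal subshifts. They already fail for linearly recurrent ones. We prove
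that every finitely generated projective profinite group is the group of a
linearly recurrent subshift, and that every countably based one is the
group of a minimal subshift (Theorem~\ref{t:real}). This answers the
question of Zalesski\u{\i} on free pro-$p$ groups reported in
\cite[Section~8]{AC}, as well as \cite[Problem~8.2(2)]{AC}. The dynamical
step of the proof is close to results of~\cite{AC16,ACG1}. We have not been
able to consult the sequel \cite{ACG2} of the latter paper, which deals
with invertible directive sequences.

Sections~\ref{s:pres}, \ref{s:rank} and~\ref{s:simple} concern arbitrary
endomorphisms of free groups. They treat, respectively, the reduction of
presentations, the rank, and finite quotients of Lie type.
Section~\ref{s:dyn} recalls what we need from symbolic dynamics. The main
theorem is proved in Section~\ref{s:main} and applied in
Section~\ref{s:app}. Section~\ref{s:real} deals with general minimal
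subshifts, and Section~\ref{s:open} lists questions that we leave open. We
refer to \cite{RZ} for profinite groups and their cohomology, and to
\cite{KM} for Stallings graphs.

\section{Presentations defined by free group endomorphisms}
\label{s:pres}

Homomorphisms between profinite groups are assumed to be continuous. The
\emph{rank} $d(G)$ of a profinite group $G$ is the least cardinality of a
topological generating set. The rank of a free group $K$ is denoted
$\rk K$.

In Sections~\ref{s:pres}--\ref{s:simple}, $F$ is the free group on a finite
set $X=\{x_1,\dots,x_r\}$ and $\psi$ is an endomorphism of~$F$. Its
extension to the profinite completion $\widehat F$ is also denoted~$\psi$.
In the profinite monoid $\End\widehat F$, the sequence $\psi^{n!}$
converges to an idempotent $\psi^\omega$. Let $P_\psi$ be the profinite
group presented by~\eqref{eq:pres}. By \cite[Section~2]{AC},
\[
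  P_\psi=\widehat F/\ker\psi^\omega\cong\psi^\omega(\widehat F).
\]

A homomorphism $f$ from $F$ to a finite group is \emph{periodic} if
$f\psi^n=f$ for some $n\ge1$. Let $\N$ be the set of normal subgroups $N$
of finite index in $F$ such that $\psi^{-1}(N)=N$. This set is closed under
finite intersections, and $\psi$ induces an automorphism of $F/N$ for each
$N\in\N$. The next lemma is a variant of \cite[Proposition~3.2]{AC}.

\begin{lemma}\label{l:periodic}
A homomorphism from $F$ to a finite group factors through $P_\psi$ if and
only if it is periodic. Moreover, $P_\psi=\varprojlim_{N\in\N}F/N$.
\end{lemma}

\begin{proof}
Such a homomorphism $f$, extended to $\widehat F$, factors through $P_\psi$
if and only if $f\psi^\omega=f$. Since $f\psi^\omega=f\psi^{n!}$ for all
large~$n$, this means that $f$ is periodic. For $N\in\N$, the projection
$F\to F/N$ is periodic. Conversely, if $f\psi^n=f$, then
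$\bigcap_{0\le j<n}\ker(f\psi^j)$ belongs to $\N$ and is contained
in~$\ker f$.
\end{proof}

We use M.~Hall's theorem in the following form: a finitely generated
subgroup $K$ of $F$ is closed in the profinite topology of~$F$, and its
closure $\overline K$ in $\widehat F$ is naturally isomorphic
to~$\widehat K$. The following lemma extends \cite[Proposition~3.6]{G1},
where $K$ is the image of a power of~$\psi$.

\begin{lemma}\label{l:restrict}
Let $K$ be a finitely generated subgroup of~$F$. If $\psi^n(F)\le K$ for
some~$n$, then $d(P_\psi)\le\rk K$. If $\psi(F)\le K$, then
$P_{\psi|_K}\cong P_\psi$.
\end{lemma}

\begin{proof}
The endomorphisms $\psi^\omega$ and $\psi^\omega\psi^n$ have the same
image. Hence $\psi^n(F)\le K$ implies
$\psi^\omega(\widehat F)=\psi^\omega(\overline K)$. This gives the first
assertion and, since $\overline K\cong\widehat K$, also the second.
\end{proof}

We say that $\psi$ is \emph{reduced} if $\psi(F)$ is contained in no
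subgroup of $F$ of rank less than~$r$. A reduced endomorphism is injective,
because free groups of finite rank are Hopfian.

\begin{proposition}\label{p:reduce}
Given $\psi$, one can compute a finitely generated subgroup $K$ of $F$ such
that $\psi^r(F)\le K$, $\psi(K)\le K$, the restriction $\psi|_K$ is
reduced, and $P_{\psi|_K}\cong P_\psi$. The restriction is an automorphism
of $K$ if and only if $\psi^r(F)=\psi^{r+1}(F)$.
\end{proposition}

\begin{proof}
Let $H\le L$ be finitely generated subgroups of a free group. The image of
the Stallings graph of $H$ in that of $L$ defines a free factor of $L$
containing~$H$. Thus a subgroup of least rank containing $H$ can be found
by inspecting the finitely many folded quotients of the graph of~$H$.

Put $K_0=F$. Given $K_i$ with $\psi(K_i)\le K_i$, stop if $\psi|_{K_i}$ is
reduced. Otherwise, compute $K_{i+1}$ with
$\psi(K_i)\le K_{i+1}\le K_i$ and $\rk K_{i+1}<\rk K_i$; then
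$\psi(K_{i+1})\le K_{i+1}$. The process stops at some $K=K_s$ with
$s\le r$. We have $\psi^r(F)\le\psi^s(F)\le K$, and
$P_{\psi|_K}\cong P_\psi$ by Lemma~\ref{l:restrict}.

If $\psi(K)=K$, then $K=\psi^n(K)\le\psi^n(F)\le K$ for all $n\ge r$.
Conversely, suppose that $H=\psi^r(F)$ satisfies $\psi(H)=H$. Then
$\psi^r(K)\le H=\psi^r(H)$. As $H\le K$ and $\psi$ is injective on~$K$, it
follows that $K=H$, so $\psi(K)=K$.
\end{proof}

\section{The rank of the presented group}
\label{s:rank}

The aim of this section is to prove that $d(P_\psi)=r$ when $\psi$ is
reduced.

\subsection{The Jacobian over finite quotients}

Let $J=(\partial\psi(x_i)/\partial x_j)_{i,j}$ be the Fox Jacobian
of~$\psi$. It is the $r\times r$ matrix over $\ZZ[F]$ determined by
\begin{equation}\label{eq:fox}
  \psi(x_i)-1=\sum_{j=1}^r J_{ij}(x_j-1).
\end{equation}
For a left $F$-module $W$, the matrix $J$ acts on the columns in $W^r$ by
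left multiplication.

We need three known theorems. Let $\D$ be Linnell's division ring of~$F$,
that is, the division closure of $\QQ[F]$ in the ring of operators
affiliated with the von Neumann algebra of~$F$. Write $I_H$ for the
augmentation ideal of~$\QQ[H]$.

\begin{theorem}[{Jaikin-Zapirain \cite[Corollary~1.2]{J}}]\label{t:J}
If a finitely generated subgroup $H$ of $F$ is contained in no subgroup of
smaller rank, then the natural map
$\D\otimes_{\QQ[H]}I_H\to\D\otimes_{\QQ[F]}I_F$ is injective.
\end{theorem}

\begin{theorem}[L\"uck \cite{Lu}]\label{t:Lu}
Let $N_1\ge N_2\ge\cdots$ be normal subgroups of finite index in $F$ with
trivial intersection. If an $r\times r$ matrix over $\ZZ[F]$ acts
injectively on $\ell^2(F)^r$, then its rank on $\QQ[F/N_i]^r$, divided by
$[F:N_i]$, tends to~$r$.
\end{theorem}

\begin{theorem}[{Borisov and Sapir \cite[Theorems~1.2 and~1.4]{BS}}]
\label{t:BS}\leavevmode
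\begin{enumerate}[(1)]
\item If $\psi$ is injective, then the group
$\langle F,t\mid tgt^{-1}=\psi(g)\ (g\in F)\rangle$ is residually finite.
\item Let $\Phi$ be a polynomial self-map of $\Fpbar^{\,e}$ with
coefficients in~$\mathbb F_p$. The points $a$ such that
$\Phi(a)=(a_1^q,\dots,a_e^q)$ for some power $q$ of $p$ are Zariski dense
in the closure of the image of~$\Phi^e$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{l:almost}
Suppose that $\psi$ is reduced and let $N_0\in\N$. There is $N\in\N$, with
$N\le N_0$, such that the rank of $J$ on $\QQ[F/N]^r$ is greater than
$(r-1)[F:N]$.
\end{lemma}

\begin{proof}
Let $H=\psi(F)$. The modules $I_H$ and $I_F$ are free on the elements
$\psi(x_i)-1$ and $x_j-1$, respectively. By \eqref{eq:fox} and
Theorem~\ref{t:J}, the matrix $J$ is invertible over~$\D$. Hence it acts
injectively on $\ell^2(F)^r$.

In the group of Theorem~\ref{t:BS}(1), conjugation by $t$ induces $\psi$
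on~$F$. So every normal subgroup of finite index meets $F$ in a member
of~$\N$, and therefore $\bigcap\N=1$. Since $\N$ is countable and closed
under finite intersections, it contains a descending chain with trivial
intersection that starts at~$N_0$. Now apply Theorem~\ref{t:Lu}.
\end{proof}

\subsection{A nonzero determinant}

Suppose that $\psi$ is reduced. Fix $N$ as in Lemma~\ref{l:almost} and put
$m=[F:N]$. Let $N'$ be the commutator subgroup of~$N$. The subgroups
$\psi^{-j}(N')$, for $j\ge0$, are normal in $F$ and form an ascending chain
between $N'$ and~$N$. As $N/N'$ is a finitely generated abelian group, the
chain stabilizes at some $N_\infty=\psi^{-j_0}(N')$. Put
\[
  B=F/N_\infty,\qquad \Lambda=N/N_\infty .
\]
Since $\psi^{-1}(N_\infty)=N_\infty$, the endomorphism $\psi$ induces an
injective endomorphism $T$ of~$\Lambda$.

The group $B$ is torsion-free. Indeed, $\psi^{j_0}$ embeds it in $F/N'$,
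which is torsion-free by the following classical argument. Suppose that
$g^n\in N'$ with $n\ge1$, and let $H=\langle g,N\rangle$. Since $H/H'$ is
torsion-free and $H/N$ is cyclic, we have $g\in H'\le N$. Since $N/N'$ is
torsion-free, we get $g\in N'$.

Thus $\Lambda$ is a free abelian normal subgroup of finite rank and of
index $m$ in~$B$. Left multiplication by $J$ is an endomorphism of
$\ZZ[B]^r$ as a right $\ZZ[\Lambda]$-module, and this module is free of
rank~$mr$. Let $\Delta\in\ZZ[\Lambda]$ be the determinant of this
endomorphism.

\begin{lemma}\label{l:det}
The element $\Delta$ is nonzero.
\end{lemma}

\begin{proof}
The rational group algebra of a torsion-free, finitely generated, virtually
abelian group has no zero divisors \cite{Br,FS}. This applies to~$\QQ[B]$.

Suppose that $\Delta=0$. Then $Jv=0$ for some nonzero $v\in\QQ[B]^r$. The
kernel of $J$ contains $v\QQ[B]$, which is isomorphic to $\QQ[B]$ and so is
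free of rank $m$ over $\QQ[\Lambda]$. Hence the $mr\times mr$ matrix over
$\ZZ[\Lambda]$ that represents $J$ has rank at most $m(r-1)$. Its image
under the augmentation $\ZZ[\Lambda]\to\ZZ$ also has rank at most $m(r-1)$.
But this image represents $J$ on $\QQ[F/N]^r$, which contradicts the choice
of~$N$.
\end{proof}

We extend characters of $\Lambda$ linearly to~$\ZZ[\Lambda]$.

\begin{lemma}\label{l:char}
For every sufficiently large prime $p$, there is a homomorphism
$\chi:\Lambda\to\Fpbar^{\times}$ such that $\chi T=\chi^p$ and
$\chi(\Delta)\ne0$.
\end{lemma}

\begin{proof}
Identify $\Lambda$ with $\ZZ^b$, with the supremum norm. A nonzero element
of $(p-T)\Lambda$ has norm at least $p-\|T\|$. So, for large~$p$, distinct
elements of the support of $\Delta$ have distinct images in
$C=\Lambda/(p-T)\Lambda$. Take $p$ so large that, in addition, it divides
neither $\det T$ nor any nonzero coefficient of~$\Delta$. Then $\Delta$ has
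nonzero image in $\Fpbar[C]$. Moreover, $C$ is finite of order prime
to~$p$, because $\det(p-T)\equiv\pm\det T\pmod p$. The characters of $C$
therefore separate the elements of $\Fpbar[C]$, and one of them does not
vanish on~$\Delta$. Every character of $C$ satisfies $\chi T=\chi^p$.
\end{proof}

\subsection{The rank formula}

A \emph{derivation} from a group $G$ to a left $G$-module $W$ is a mapping
$\delta$ such that $\delta(gh)=\delta(g)+g\delta(h)$. Let $\Der(G,W)$ be
the group of derivations, which are required to be continuous when $G$ is
profinite. Evaluation on $X$ identifies $\Der(F,W)$ with~$W^r$.

Denote by $\psi^*W$ the module $W$ with each $g\in F$ acting as $\psi(g)$.
By \eqref{eq:fox}, the mapping
\begin{equation}\label{eq:pull}
  \Der(F,W)\to\Der(F,\psi^*W),\qquad\delta\mapsto\delta\psi,
\end{equation}
is given by the action of $J$ on~$W^r$. For $N\in\N$, let $U_N$ be the
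kernel of the projection $P_\psi\to F/N$.

\begin{proposition}\label{p:module}
Suppose that $\psi$ is reduced and let $N_0\in\N$. There exist $N\in\N$
with $N\le N_0$, a finite field~$k$, and a continuous $k[P_\psi]$-module
$V$, induced from a one-dimensional module of~$U_N$, such that
\[
  \dim_k\Der(P_\psi,V)=r\dim_kV .
\]
\end{proposition}

\begin{proof}
Keep the notation of the previous subsection. Take $p$ and $\chi$ as in
Lemma~\ref{l:char}, and let $k$ be a finite field containing the values
of~$\chi$. For a character $\xi:\Lambda\to k^\times$, let $k_\xi$ be the
corresponding one-dimensional module, and regard
\[
  V_\xi=\ZZ[B]\otimes_{\ZZ[\Lambda]}k_\xi
\]
as an $F$-module. The determinant of $J$ on $V_\xi^r$ is $\xi(\Delta)$.

The module $V_\xi$ is a direct sum of lines, which $F$ permutes as it does
the cosets of~$N$. Since $\psi$ induces an automorphism of $F/N$, the
action of $F$ on the lines of $\psi^*V_\xi$ is again transitive. The
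stabilizer of the line $1\otimes k_\xi$ is $N$, which acts on it through
$\xi T$. Hence $\psi^*V_\xi\cong V_{\xi T}$. Putting $V=V_\chi$, we obtain
\begin{equation}\label{eq:twist}
  (\psi^j)^*V\cong V_{\chi^{p^j}}\qquad(j\ge0).
\end{equation}
The coefficients of $\Delta$ are integers, so
$\chi^{p^j}(\Delta)=\chi(\Delta)^{p^j}\ne0$. Therefore the mapping
\eqref{eq:pull} is bijective for each of the modules $W=(\psi^j)^*V$.

Let $M$ be the kernel of the action of $F$ on~$V$. It is the largest normal
subgroup of $F$ contained in the kernel of $\chi$, viewed as a character
of~$N$. As $\chi$ and $\chi^p$ have the same kernel, \eqref{eq:twist} gives
$\psi^{-1}(M)=M$. Thus $M\in\N$, and $V$ is a continuous module
for~$P_\psi$, induced from a line stabilized by~$U_N$.

Choose $s\ge1$ such that $\psi^s$ induces the identity on $F/M$. Then
$(\psi^s)^*V=V$, and $\delta\mapsto\delta\psi^s$ is a permutation of the
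finite set $\Der(F,V)$. Consequently, for every $\delta\in\Der(F,V)$, the
homomorphism
\[
  F\to V\rtimes F/M,\qquad g\mapsto(\delta(g),gM),
\]
is periodic. By Lemma~\ref{l:periodic}, it factors through $P_\psi$. Since
the image of $F$ is dense in $P_\psi$, we conclude that
$\Der(P_\psi,V)\cong\Der(F,V)\cong V^r$.
\end{proof}

\begin{theorem}\label{t:rank}
If $\psi$ is reduced, then every open subgroup $U$ of index $n$ in $P_\psi$
has rank $1+n(r-1)$. In particular, $d(P_\psi)=r$.
\end{theorem}

\begin{proof}
We may assume that $r\ge1$. Schreier's inequality gives
$d(U)\le1+n(r-1)$. For the reverse inequality, use Lemma~\ref{l:periodic}
to choose $N_0\in\N$ with $U_{N_0}\le U$, and let $V$ be given by
Proposition~\ref{p:module}. By transitivity of induction, $V$ is induced
from a nonzero $k[U]$-module $W$, and $\dim V=n\dim W$.

For a finite module, the dimension of the space of derivations minus the
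dimension of the module equals $\dim H^1-\dim H^0$. By Shapiro's lemma,
this number is the same for $(U,W)$ and for $(P_\psi,V)$. Hence
\[
  \dim\Der(U,W)-\dim W=(r-1)\dim V=n(r-1)\dim W .
\]
A derivation is determined by its values on a generating set, so
$\dim\Der(U,W)\le d(U)\dim W$. It follows that $d(U)\ge1+n(r-1)$.
\end{proof}

\begin{corollary}\label{c:rank}
For every endomorphism $\psi$ of $F$,
\[
  d(P_\psi)=\min\{\rk K:\psi^r(F)\le K\le F\},
\]
and $P_\psi$ is a free profinite group if and only if
$\psi^r(F)=\psi^{r+1}(F)$.
\end{corollary}

\begin{proof}
By Lemma~\ref{l:restrict}, $d(P_\psi)$ is at most the minimum. Let $K$ be
given by Proposition~\ref{p:reduce} and put $\theta=\psi|_K$. By
Theorem~\ref{t:rank}, $d(P_\psi)=d(P_\theta)=\rk K$, which proves the
formula.

It remains to show that $P_\theta$ is free if and only if $\theta$ is an
automorphism. Now that the rank is known, this is
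\cite[Proposition~4.3]{G1}; we recall the argument. If $\theta$ is an
automorphism, then $\theta^\omega$ is the identity and
$P_\theta=\widehat K$. If $P_\theta$ is free, then it is isomorphic to
$\widehat K$, which is Hopfian. So $\ker\theta^\omega$ is trivial and
$\theta^\omega$ is the identity. Thus $\theta(K)$ is dense in $\widehat K$,
and $\theta(K)=K$ by Hall's theorem.
\end{proof}

\section{Finite quotients of Lie type}
\label{s:simple}

Borisov and Sapir \cite{BS} found periodic homomorphisms into the groups
$\PGL_2(q)$. We apply their method to $\PGL_n$, and control the images with
the following two theorems, which we state only for this group.

\begin{theorem}[{Breuillard, Green, Guralnick and Tao
\cite[Theorem~1.1]{BGGT}}]\label{t:BGGT}
Let $n\ge2$ and let $k$ be an uncountable algebraically closed field. Then
$\PGL_n(k)$ has a free subgroup of rank two all of whose nonabelian
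subgroups are Zariski dense.
\end{theorem}

\begin{theorem}[{Larsen and Pink \cite[Theorem~0.5]{LP}}]\label{t:LP}
Let $n\ge2$. There is a finite-dimensional rational representation $\rho$
of $\PGL_n(\Fpbar)$ with the following property. If $\Gamma$ is a finite
subgroup and every $\Gamma$-invariant subspace of $\rho$ is invariant under
$\PGL_n(\Fpbar)$, then, up to isomorphism and for some power $q$ of~$p$,
\begin{equation}\label{eq:Lie}
  \PSL_n(q)\le\Gamma\le\PGL_n(q)\quad\text{or}\quad
  \PSU_n(q)\le\Gamma\le\PGU_n(q).
\end{equation}
\end{theorem}

\begin{proposition}\label{p:Lie}
Suppose that $d(P_\psi)\ge2$. For every prime $p$ and every $n\ge2$, the
group $P_\psi$ has a finite quotient $\Gamma$ satisfying \eqref{eq:Lie} for
some power $q$ of~$p$.
\end{proposition}

\begin{proof}
By Proposition~\ref{p:reduce}, we may assume that $\psi$ is injective and
$r\ge2$. Put $k=\Fpbar$ and $e=rn^2$. Each tuple $a\in\GL_n(k)^r$ defines a
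homomorphism $f_a:F\to\PGL_n(k)$. Evaluating the words $\psi(x_i)$ on
matrices, with adjugates in place of inverses, gives a polynomial self-map
$\Phi$ of $M_n(k)^r=k^e$ defined over~$\mathbb F_p$. It preserves
$\GL_n(k)^r$, and $f_{\Phi(a)}=f_a\psi$.

Let $\rho$ be as in Theorem~\ref{t:LP}. Let $O$ be the set of tuples
$a\in\GL_n(k)^r$ such that $\rho f_a(F)$ has the same linear span as
$\rho(\PGL_n(k))$. This set is Zariski open, being defined by the
nonvanishing of at least one of a family of minors.

Let $k'$ be an uncountable algebraically closed extension of~$k$. Since $F$
embeds in a free group of rank two, Theorem~\ref{t:BGGT} provides
$a'\in\GL_n(k')^r$ such that $f_{a'}$ maps every nonabelian subgroup of $F$
onto a Zariski dense subgroup. This applies to $\psi^e(F)$, so $\Phi^e(a')$
is a $k'$-point of~$O$. The open set $\Phi^{-e}(O)$ is defined over $k$ and
has a $k'$-point, hence it has a $k$-point. Thus $O$ meets the image
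of~$\Phi^e$.

By Theorem~\ref{t:BS}(2), there is $a\in O$ on which $\Phi$ agrees with a
power of the Frobenius map. As $\Phi$ commutes with the Frobenius map, $a$
is fixed by a power of~$\Phi$. So $f_a$ is periodic, and the finite group
$\Gamma=f_a(F)$ is a quotient of~$P_\psi$. Since $a\in O$, this group
satisfies the hypothesis of Theorem~\ref{t:LP}.
\end{proof}

A profinite group is \emph{relatively free} if it is a free
pro-$\mathsf V$ group for some pseudovariety of groups~$\mathsf V$.

\begin{corollary}\label{c:large}
Suppose that $d(P_\psi)\ge2$.
\begin{enumerate}[(1)]
\item Every finite group embeds in a finite quotient of $P_\psi$.
\item If $P_\psi$ is relatively free, then it is free.
\item Up to isomorphism, the closed subgroups of $P_\psi$ are exactly the
countably based projective profinite groups.
\end{enumerate}
\end{corollary}

\begin{proof}
Fix $p$ and, for $n\ge5$, let $\Gamma_n$ be given by
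Proposition~\ref{p:Lie}. Its commutator subgroup $\Gamma_n'$ is the simple
group $\PSL_n(q)$ or $\PSU_n(q)$. It contains the alternating group of
degree~$n$, represented by permutation matrices. This proves~(1), and (2)
follows because $\mathsf V$ must then contain every finite group.

Since $P_\psi$ embeds in $\widehat F$, its closed subgroups are countably
based and projective. Conversely, let $G$ be such a group. Choose an
infinite set $I$ of indices for which the groups $\Gamma_n'$ have distinct
orders. The closed commutator subgroup of $P_\psi$ maps onto each of these
pairwise nonisomorphic nonabelian simple groups, and hence onto
$\prod_{n\in I}\Gamma_n'$. The group $G$ embeds in a countable product of
finite groups, so it embeds in this product. By projectivity, the embedding
lifts to~$P_\psi$.
\end{proof}

Every procyclic group is relatively free. Thus $P_\psi$ is relatively free
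if and only if it is free or has rank at most one, and both conditions are
decided by Corollary~\ref{c:rank}. This solves \cite[Problem~8.3]{AC} for
endomorphisms that come from the discrete free group.

\section{Preliminaries on symbolic dynamics}
\label{s:dyn}

Our terminology follows \cite[Section~4]{AC}, where the unreferenced facts
below may be found. For a finite alphabet~$A$, we write $A^+$, $\Om A$,
$F(A)$ and $\widehat F(A)$ for the free semigroup, free profinite
semigroup, free group and free profinite group on~$A$.

Let $\X\subseteq A^\ZZ$ be a minimal subshift and let $L(\X)$ be its set of
finite blocks. For $x\in\X$, let $H_x$ be the set of elements of
$\Om A\setminus A^+$ whose finite factors lie in $L(\X)$, whose finite
prefixes are the words $x_{[0,n]}$, and whose finite suffixes are the words
$x_{[-n,-1]}$. This is a maximal subgroup of $\Om A$. Up to isomorphism it
does not depend on~$x$, and it is the \emph{Sch\"utzenberger group}
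$G(\X)$. If $\X$ is periodic, then $G(\X)\cong\widehat\ZZ$
\cite[Theorem~7.5]{AV}.

For $u_1u_2\in L(\X)$, let $R(u_1,u_2)$ be the set of nonempty words $v$
such that $u_1vu_2$ belongs to $L(\X)$ and contains exactly two occurrences
of $u_1u_2$, one as a prefix and one as a suffix. This set of \emph{return
words} is a finite code.

\begin{lemma}[{\cite[Lemma~5.1]{AC}}]\label{l:return}
For $x\in\X$ and $\ell\ge1$, the group $H_x$ is contained in the closed
subsemigroup generated by $R(x_{[-\ell,-1]},x_{[0,\ell-1]})$.
\end{lemma}

\begin{theorem}[{Margolis, Sapir and Weil \cite[Corollary~2.2]{MSW}}]
\label{t:MSW}
For finite alphabets $A$ and $B$, the continuous extension
$\Om B\to\Om A$ of an injective homomorphism $B^+\to A^+$ is injective.
\end{theorem}

A homomorphism $B^+\to A^+$ is \emph{proper} if the images of the letters
have a common first letter and a common last letter. It is \emph{positive}
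if the image of each letter contains every letter of~$A$.

Let $\varphi$ be a primitive substitution over~$A$, with subshift
$\X_\varphi$ and group $G(\varphi)=G(\X_\varphi)$. One can compute a
two-letter word $ba\in L(\X_\varphi)$ and a power $\tilde\varphi$ of
$\varphi$ such that $\tilde\varphi(a)$ starts with $a$ and
$\tilde\varphi(b)$ ends with~$b$, together with the set $X=R(b,a)$. The
substitution $\tilde\varphi$ preserves the free semigroup $X^+$. It
therefore induces an endomorphism $\psi$ of the abstract free group $F(X)$,
which we call a \emph{return endomorphism} of~$\varphi$. When $\varphi$ is
proper, we also allow $X=A$ and $\tilde\varphi=\varphi$.

\begin{theorem}[{Almeida and Costa \cite[Theorems~6.2 and~6.4]{AC}}]
\label{t:AC}
If $\varphi$ is a non-periodic primitive substitution and $\psi$ is a
return endomorphism of~$\varphi$, then $G(\varphi)\cong P_\psi$.
\end{theorem}

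\section{Minimal presentations for primitive substitutions}
\label{s:main}

We can now prove the main theorem.

\begin{theorem}\label{t:main}
Let $\varphi$ be a non-periodic primitive substitution and let
$\psi\in\End F(X)$ be a return endomorphism of~$\varphi$. Put $r=|X|$ and
\[
  d=\min\{\rk K:\psi^r(F(X))\le K\le F(X)\}.
\]
\begin{enumerate}[(1)]
\item One can compute from $\varphi$ a set $Y$ with $d$ elements and an
injective endomorphism $\theta$ of $F(Y)$ such that $G(\varphi)$ has the
profinite presentation
\[
  \langle Y\mid\theta^\omega(y)=y\ (y\in Y)\rangle .
\]
\item The group $G(\varphi)$ has rank $d$, so it has no presentation with
fewer generators. More generally, each open subgroup of index $n$ has rank
$1+n(d-1)$.
\item We have $d\ge2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Compute $K$ as in Proposition~\ref{p:reduce}, let $Y$ be a basis of~$K$,
and put $\theta=\psi|_K$. Then $\theta$ is reduced, and
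$G(\varphi)\cong P_\theta$ by Theorem~\ref{t:AC}. Theorem~\ref{t:rank} and
Corollary~\ref{c:rank} give $|Y|=d(P_\theta)=d$, as well as the ranks of
the open subgroups. This proves (1) and~(2).

Suppose that $d\le1$. Then the elements $\psi^r(x)$, for $x\in X$, commute
pairwise. Hence so do the words $\tilde\varphi^r(x)\in A^+$, which are
therefore powers of one word~$w$. As $\tilde\varphi$ preserves $X^+$, the
word $\tilde\varphi^j(x)$ is a power of $w$ for all $j\ge r$ and $x\in X$.
By primitivity, every word of $L(\X_\varphi)$ is a factor of one of these
words. So $\X_\varphi$ is periodic, contrary to the hypothesis.
\end{proof}

\section{Applications}
\label{s:app}

\subsection{Freeness and finite quotients}

The following criterion needs no hypothesis on the incidence matrix.

\begin{theorem}\label{t:free}
In the notation of Theorem~\ref{t:main}, the group $G(\varphi)$ is a free
profinite group if and only if $\psi^r(F(X))=\psi^{r+1}(F(X))$. In
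particular, it is decidable whether $G(\varphi)$ is free.
\end{theorem}

\begin{proof}
Combine Theorem~\ref{t:AC} with Corollary~\ref{c:rank}. Equality of
finitely generated subgroups of a free group is decided by comparing their
Stallings graphs.
\end{proof}

For instance, let $\varphi$ be a non-periodic proper primitive substitution
on two letters. By Theorem~\ref{t:main}(3) and Lemma~\ref{l:restrict}, it
induces a reduced endomorphism of the free group. So $G(\varphi)$ has rank
two, and it is free if and only if that endomorphism is an automorphism.

\begin{theorem}\label{t:large}
Let $\varphi$ be a non-periodic primitive substitution. The finite
quotients of $G(\varphi)$ generate the pseudovariety of all finite groups,
and $G(\varphi)$ is relatively free only if it is free. Every countably
based projective profinite group embeds in $G(\varphi)$ as a closed
subgroup.
\end{theorem}

\begin{proof}
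By Theorem~\ref{t:main}(3), Corollary~\ref{c:large} applies.
\end{proof}

For a periodic primitive substitution, the finite quotients generate the
pseudovariety of finite abelian groups. Thus the pseudovariety asked for in
\cite[Problem~8.1]{AC} is determined in all cases.

\subsection{Two examples}

Suppose that $r$ elements of a free group $F$ of rank $r$ lie in a subgroup
of rank $s<r$. By the chain rule, their Fox Jacobian is the product of an
$r\times s$ matrix and an $s\times r$ matrix. Its determinant over
$\ZZ[F/F']$ is therefore zero. This gives a quick sufficient test for an
endomorphism to be reduced.

The group of the Prouhet-Thue-Morse substitution is $P_\psi$ for
\[
  \psi:\quad 0\mapsto01,\quad 1\mapsto023132,\quad
  2\mapsto0232,\quad 3\mapsto0131 .
\]
This is Goulet-Ouellet's example of an injective endomorphism whose
presentation is not minimal \cite[Examples~3.5 and~3.9]{G1}. It is not
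reduced: its image lies in the subgroup with basis $u=01$, $v=31$, $w=02$,
because $32=vu^{-1}w$. The restriction to this subgroup is
\[
  \theta:\quad u\mapsto uwv^2u^{-1}w,\quad
  v\mapsto uvwv^2u^{-1}w,\quad w\mapsto uwvu^{-1}w .
\]
The image of $\theta$ is conjugate to
$\langle v,\ wvw^{-1},\ wu^{-1}wu\rangle$. The abelianized Jacobian of
these three generators has determinant $wu^{-1}(w-1)(1-v)\ne0$. So $\theta$
is reduced and the rank is three, which recovers \cite[Theorem~7.7]{AC}.

The second example shows that nilpotent quotients can miss the rank by any
amount. Let $A=\{a_0,\dots,a_{n-1}\}$, with $n\ge2$, and put
\[
  \varphi(a_0)=a_0\,(a_0a_1)(a_0a_2)\cdots(a_0a_{n-1})\,a_0 .
\]
For $i\ge1$, obtain $\varphi(a_i)$ from this word by replacing the block
$(a_0a_i)$ with $(a_ia_0)$. The substitution $\varphi$ is proper and
positive.

In its abelianized Jacobian, row $i$ minus row $0$ is a unit multiple of
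$(1-a_0)e_i+(a_i-1)e_0$, where the $e_j$ are the standard basis vectors.
These $n-1$ vectors are independent. They are annihilated by the linear
form $c\mapsto\sum_jc_j(a_j-1)$, which maps row $0$ to
$\varphi(a_0)-1\ne0$. Hence $\varphi$ induces a reduced endomorphism
of~$F(A)$.

The substitution is non-periodic. Otherwise, let $\pi$ be the least period
of $\X_\varphi$ and take $j$ such that $z=\varphi^{j-1}(a_0)$ is longer
than~$\pi$. For each letter~$a$, the word $\varphi^j(a)z$ belongs to
$L(\X_\varphi)$ and starts and ends with~$z$. So each $\varphi^j(a)$ is a
power of the prefix of $z$ of length~$\pi$, which contradicts injectivity.

Thus $G(\varphi)$ has rank~$n$. However, its abelianization is procyclic,
since all the words $\varphi(a_i)$ have the same abelian image. All its
finite nilpotent quotients are therefore cyclic.

\section{The groups of arbitrary minimal subshifts}
\label{s:real}

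In this section, all alphabets are finite and have at least two letters.

\subsection{An inverse limit}

Let $\sigma:B^+\to A^+$ be a homomorphism. For $y\in B^\ZZ$, the
\emph{cuts} of $\sigma(y)$ are the positions at which one of the blocks
$\sigma(y(j))$ begins. We call $\sigma$ \emph{synchronizing} if it is
injective on letters and there is $\ell$ such that the word
$\sigma(y)_{[i-\ell,i+\ell-1]}$ alone determines whether $i$ is a cut
of~$\sigma(y)$.

In this case, a bounded window of $\sigma(y)$ determines the corresponding
letter of~$y$. Hence composites of synchronizing homomorphisms are
synchronizing. Considering periodic words $y$ shows that $\sigma$ is
injective on~$B^+$.

Let $\sigma_n:A_{n+1}^+\to A_n^+$, for $n\ge0$, be positive homomorphisms,
and put $\tau_n=\sigma_0\cdots\sigma_{n-1}$. It is standard that the
factors of the words $\tau_n(a)$, for $n\ge0$ and $a\in A_n$, form the
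language of a minimal subshift. We call it the subshift \emph{generated} by
the sequence. The next lemma is close to the results of \cite{ACG1} on
proper and on recognizable directive sequences. We prove it in the form we
need.

\begin{lemma}\label{l:limit}
If $\X$ is generated by a sequence $(\sigma_n)$ of proper, positive and
synchronizing homomorphisms, then
$G(\X)\cong\varprojlim\,(\widehat F(A_n),\sigma_n)$.
\end{lemma}

\begin{proof}
Let $a_n$ and $b_n$ be the common first and last letters of the images
under~$\sigma_n$. The words $\tau_n(b_n)\cdot\tau_n(a_n)$ extend one
another on both sides and define a point $x\in A_0^\ZZ$.

Every two-letter factor of a word of $\sigma_n(A_{n+1}^+)$, including
$b_na_n$, occurs in $\sigma_n\sigma_{n+1}(c)$ for all $c\in A_{n+2}$. It
follows that $x\in\X$. It also follows that a factor of a word of
$\tau_{n+1}(A_{n+1}^+)$ belongs to $L(\X)$ whenever its length is at most
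$\min_a|\tau_n(a)|$, a bound that tends to infinity.

Let $S_n$ be the closure of $\tau_n(A_n^+)$ in $\Om{A_0}$. Every element of
$S_{n+1}$ has prefix $\tau_n(a_n)$ and suffix $\tau_n(b_n)$. Together with
the previous paragraph, this gives $\bigcap_nS_n\subseteq H_x$.

For the reverse inclusion, fix $n$, let $\ell$ be a synchronizing constant
for~$\tau_n$, and put $u_1=x_{[-\ell,-1]}$ and $u_2=x_{[0,\ell-1]}$. The
word $u_1$ is a suffix, and $u_2$ is a prefix, of words of $\tau_n(A_n^+)$.
So every occurrence of $u_1u_2$ in a word $\tau_n(y)$, with
$y\in A_n^\ZZ$, has a cut at its centre. Each word of $L(\X)$ occurs in
some such $\tau_n(y)$, whence $R(u_1,u_2)\subseteq\tau_n(A_n^+)$. By
Lemma~\ref{l:return}, $H_x\subseteq S_n$.

Thus $H_x=\bigcap_nS_n$. By Theorem~\ref{t:MSW}, this group is isomorphic
to $H=\varprojlim\,(\Om{A_n},\sigma_n)$. The natural homomorphism
$H\to\varprojlim\widehat F(A_n)$ is onto, by compactness.

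To see that it is injective, let $(g_n)$ and $(h_n)$ be distinct elements
of~$H$. Choose $n$ and a continuous homomorphism $\eta$ from $\Om{A_n}$ to
a finite semigroup with $\eta(g_n)\ne\eta(h_n)$. By compactness, for large
$m$ the image of $\eta\sigma_n\cdots\sigma_{m-1}$ equals the image under
$\eta$ of the projection of~$H$, which is a group. This homomorphism
therefore factors through $\widehat F(A_m)$, and it separates $g_m$
from~$h_m$.
\end{proof}

\subsection{Prescribing a homomorphism on a finite quotient}

Let $N$ be an open normal subgroup of $\widehat F(A)$. We say that
$\sigma:B^+\to A^+$ \emph{induces} a homomorphism
$h:\widehat F(B)\to\widehat F(A)/N$ if $\sigma(b)N=h(b)$ for all $b\in B$.

\begin{lemma}\label{l:approx}
Every homomorphism $h:\widehat F(B)\to\widehat F(A)/N$ is induced by a
proper, positive and synchronizing homomorphism $B^+\to A^+$.
\end{lemma}

\begin{proof}
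Let $0$ and $1$ be distinct letters of~$A$, and let $e$ be the exponent of
$\widehat F(A)/N$. Each $h(b)$ is represented by a word $v_b\in A^+$.
Multiplying by $e$th powers, we may arrange that the words $v_b$ are
distinct, contain every letter, and start and end with~$1$. Let $m$ be a
multiple of $e$ greater than all their lengths, and put
$\sigma(b)=0^mv_b$. The cuts are exactly the positions at which $0^m$
begins.
\end{proof}

To obtain linear recurrence, we must do the same with products of finitely
many fixed substitutions. We use half of the alphabet as working space.

\begin{lemma}\label{l:finite}
Let $A$ be the disjoint union of sets $Y$ and $Z$ with $|Y|=|Z|\ge2$. There
is a finite set $\Sigma$ of proper, positive and synchronizing
substitutions over $A$ with the following property. For every~$N$, each
homomorphism $h:\widehat F(A)\to\widehat F(A)/N$ that is trivial on $Z$ and
maps $Y$ into the image of $F(Y)$ is induced by a nonempty product of
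elements of~$\Sigma$.
\end{lemma}

\begin{proof}
In describing a substitution, we omit the letters that it fixes. Choose
distinct letters $x,y,z\in A$. Let $E$ consist of the permutations of~$A$,
the substitutions $a\mapsto ab$ and $a\mapsto ba$ for distinct $a,b\in A$,
and the substitution
\[
  \mu:\quad y\mapsto yx,\qquad z\mapsto yyx .
\]
All of them are synchronizing. For $a\mapsto ab$, the positions that are
not cuts are those just after an~$a$. For $a\mapsto ba$, they are the
positions of the letter~$a$. For $\mu$, they are those just after a~$y$.

For $a\in A$, let $\lambda_a$ and $\rho_a$ multiply every other letter by
$a$ on the left and on the right, respectively. Put
$\alpha=\lambda_x\rho_x\prod_{a\in A}\lambda_a$, with the last product in
any order. Then $\alpha$ is a product of elements of~$E$, it is proper and
positive, and it is an automorphism of $F(A)$. The elements of
$\Sigma=\{\alpha g:g\in E\}$ are proper, positive and synchronizing.

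Let $C$ be the closed subsemigroup of $\End\widehat F(A)$ generated
by~$\Sigma$. If an automorphism $\beta$ belongs to~$C$, then so does
$\beta^{-1}=\lim\beta^{n!-1}$. As $\alpha\in C$, we get $E\subseteq C$. The
set $E\setminus\{\mu\}$ generates the group $\Aut F(A)$, by Nielsen's
theorem, so $\Aut F(A)\subseteq C$.

Let $\beta$ be the automorphism $y\mapsto yx^{-1}$,
$z\mapsto zy^{-1}xy^{-1}$. Then $\mu\beta$ sends $z$ to $1$ and fixes all
other letters. Conjugating by permutations and composing, we find that $C$
contains the endomorphism $\kappa$ that kills $Z$ and fixes~$Y$.

Write $Y=\{y_1,\dots,y_d\}$ and $Z=\{z_1,\dots,z_d\}$, and choose
$w_i\in F(Y)$ representing $h(y_i)$. Let $\pi$ exchange each $y_i$
with~$z_i$, and let $\gamma$ be the automorphism given by
$z_i\mapsto z_iw_i$ for all~$i$. The element $\kappa\gamma\pi\kappa$ of $C$
kills $Z$ and sends $y_i$ to~$w_i$. It is a limit of products of elements
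of~$\Sigma$, and any product close enough to it induces~$h$.
\end{proof}

\subsection{The realization theorem}

A minimal subshift $\X$ is \emph{linearly recurrent} if there is a constant
$c$ such that each $u\in L(\X)$ occurs in every word of $L(\X)$ of length
at least $c|u|$. Subshifts of primitive substitutions have this property
\cite[Proposition~25]{DHS}. So does every subshift generated by a sequence
taken from a finite set of proper positive substitutions
\cite[Proposition~1.1]{D}.

\begin{theorem}\label{t:real}
Let $G$ be a profinite group.
\begin{enumerate}[(1)]
\item There is a minimal subshift $\X$ with $G(\X)\cong G$ if and only if
$G$ is projective and countably based.
\item There is a linearly recurrent subshift $\X$ with $G(\X)\cong G$ if
and only if $G$ is projective and finitely generated.
\end{enumerate}
\end{theorem}

\begin{proof}
The necessity of the conditions is known. The group $G(\X)$ is projective
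by \cite{RS}, and it is countably based because $\Om A$ is. A non-periodic
linearly recurrent subshift has return sets of bounded size
\cite[Theorem~24]{DHS}, so its group is finitely generated by
\cite[Proposition~5.2]{AC}. In the periodic case the group is procyclic.

Conversely, let $G$ be projective, with a basis $U_0\ge U_1\ge\cdots$ of
open normal subgroups. For a finitely generated profinite group $H$, let
$H(k)$ be the intersection of its open normal subgroups of index at
most~$k$. These subgroups are open and have trivial intersection, and every
homomorphism $H_1\to H_2$ maps $H_1(k)$ into $H_2(k)$.

We choose strictly increasing sequences $(j_n)$ and $(k_n)$ recursively,
starting with $j_0=0$. Given $j_n$, put $G_n=G/U_{j_n}$. Choose an alphabet
$A_n$ and an epimorphism $f_n$ from $F_n=\widehat F(A_n)$ onto~$G_n$. By
projectivity, there is $s_n:G\to F_n$ such that $f_ns_n$ is the projection
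$G\to G_n$. Take $k_n\ge|G_n|$ and put $N_n=F_n(k_n)$, so that
$N_n\le\ker f_n$. Finally, take $j_{n+1}$ such that
$s_n(U_{j_{n+1}})\le N_n$. Then $s_n$ induces a homomorphism
$\bar s_n:G_{n+1}\to F_n/N_n$.

By Lemma~\ref{l:approx}, there are proper, positive and synchronizing
homomorphisms $\sigma_n:A_{n+1}^+\to A_n^+$ inducing $\bar s_nf_{n+1}$.
Consider the inverse sequence
\[
  G_0\xleftarrow{\ f_0\ }F_0/N_0\xleftarrow{\ \bar s_0\ }G_1
  \xleftarrow{\ f_1\ }F_1/N_1\xleftarrow{\ \bar s_1\ }\cdots .
\]
The composites $G_{n+1}\to G_n$ are the natural projections, and the
composites $F_{n+1}/N_{n+1}\to F_n/N_n$ are induced by the~$\sigma_n$.
Hence $G\cong\varprojlim F_n/N_n$.

The natural homomorphism $\varprojlim F_n\to\varprojlim F_n/N_n$ is onto by
compactness. Its kernel $\varprojlim N_n$ is trivial, because
$\sigma_n\cdots\sigma_{m-1}$ maps $N_m$ into $F_n(k_m)$ for all $m>n$. By
Lemma~\ref{l:limit}, the subshift $\X$ generated by $(\sigma_n)$ satisfies
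$G(\X)\cong G$. This proves~(1).

Suppose now that $G$ is finitely generated. Let $A$ be the disjoint union
of sets $Y$ and $Z$ of size $\max\{2,d(G)\}$, and choose an epimorphism
$f:\widehat F(A)\to G$ that is trivial on~$Z$. By projectivity, $f$ has a
section $s$ with values in $\widehat F(Y)$. In the construction above, take
$A_n=A$ and $s_n=s$, and let $f_n$ be induced by~$f$. Then
$\bar s_nf_{n+1}$ satisfies the hypotheses of Lemma~\ref{l:finite}, so each
$\sigma_n$ may be taken to be a product of elements of~$\Sigma$. The
subshift $\X$ is then also generated by a sequence of elements
of~$\Sigma$, and so it is linearly recurrent.
\end{proof}

As in \cite{AC}, call a profinite group \emph{decidable} if there is an
algorithm that recognizes its finite quotients.

\begin{corollary}\label{c:real}
Every free pro-$p$ group of finite rank, including the trivial group, is a
maximal subgroup of a finitely generated free profinite semigroup. There
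are linearly recurrent subshifts whose Sch\"utzenberger groups are not
decidable.
\end{corollary}

\begin{proof}
Free pro-$p$ groups are projective. So is the procyclic group
$\prod_{p\in S}\ZZ_p$ for any set $S$ of primes, and it is not decidable
when $S$ is not recursive.
\end{proof}

The rank of $G(\X)$ is at most the topological rank of~$\X$, and no example
of strict inequality was known to the authors of~\cite{ACG1}. A subshift
with trivial group is such an example.

\section{Open problems}
\label{s:open}

Our results do not classify the groups $G(\varphi)$ up to isomorphism. By
Lemma~\ref{l:periodic}, $P_\psi$ is the profinite completion of the direct
limit of the sequence $F\xrightarrow{\psi}F\xrightarrow{\psi}\cdots$.
Corollary~\ref{c:rank} shows that $P_\psi$ detects whether this locally
free group is finitely generated.

\begin{problem}
Does $P_\psi$ determine the direct limit up to isomorphism? Is it decidable
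whether two primitive substitutions have isomorphic Sch\"utzenberger
groups?
\end{problem}

Theorem~\ref{t:main} minimizes the number of generators among all
presentations, but the number of relations only among presentations of the
form~\eqref{eq:pres}.

\begin{problem}
Can one compute the least number of relations in a profinite presentation
of~$G(\varphi)$?
\end{problem}

The subgroup $K$ in Theorem~\ref{t:main} need not have a basis on which
$\psi$ acts as a substitution. This leaves the following question open.

\begin{problem}
For a non-periodic primitive substitution $\varphi$, is the rank of
$G(\varphi)$ always equal to the topological rank of~$\X_\varphi$?
\end{problem}

\end{document}
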